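\documentclass[prx,onecolumn,notitlepage,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CVaR}{\operatorname{CVaR}}

\begin{document}

\title{Exact Decorrelation of Measurement Errors for Variational Quantum Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlated measurement errors distort the objective functions of Variational Quantum Algorithms (VQAs). The standard correction in the continuous-time Markov process model returns only averages, and its overhead is exponential in the number of qubits. We show that the correlations can be removed exactly, one shot at a time, by classical post-processing that takes linear time and discards no data. Suppose each qubit has single-qubit error rate at most $g_1$ and total two-qubit error rate at most $g_2$, with partners at any distance. If $q=g_1+2\sqrt{g_2}<1/2$, the processed shot is distributed as the ideal outcome with every bit flipped independently with probability $q$. We extend this to generators on any number of qubits and prove that the flip probability is optimal to leading order, including its constant. The same construction mitigates a Pauli string of weight $d$ with overhead $e^{4(g_1+g_2)d}$, to leading order in the exponent, whatever the size of the device. It also gives guarantees for single-shot energies, conditional value-at-risk objectives and sparse output distributions.
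\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Variational Quantum Algorithms (VQAs) tune a quantum circuit using statistics of its measurement outcomes. The Variational Quantum Eigensolver~\cite{peruzzo} uses a mean energy. The Quantum Approximate Optimization Algorithm (QAOA)~\cite{farhi} also uses the sampled bitstrings, and is often trained on the tail of their energy distribution~\cite{barkoutsos}. Readout errors corrupt all of these quantities. Independent errors are well understood, but errors on real devices are correlated.

Bravyi \emph{et al.}~\cite{bravyi} modeled such errors by a Continuous-Time Markov Process (CTMP). They gave an unbiased estimator of mean values with overhead $e^{4\gamma}$, where $\gamma$ is the total error rate of the device. Barron and Wood~\cite{barronwood} showed in simulations of up to eight qubits that this estimator improves a VQA objective throughout parameter space. They also measured correlated errors between distant qubits, put the reach of the method at about 50 qubits, and proposed extending it to generators on more than two qubits.

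Several later methods avoid the factor $e^{4\gamma}$. Readout twirling~\cite{trex,chen,smith} inserts random gates before measurement. Each Pauli expectation value can then be corrected by one calibrated factor, without a noise model, although the errors stay correlated. Other methods rely on small clusters of qubits~\cite{maciejewski,aasen}, on light cones~\cite{tran}, or on the subspace of observed strings~\cite{nation}. A recent tensor network method~\cite{guo} treats both averages and sampling for short-range correlations, with its scaling supported numerically. Noise tailoring~\cite{scoquart} converts the Pauli noise of individual gates into a chosen form. To our knowledge, no earlier method turns long-range correlated readout noise into independent noise without sampling overhead.

In this paper we give such a method. It applies to CTMP models with any interaction graph, with asymmetric and noncommuting generators on any number of qubits, provided the error rate per qubit is below an explicit constant. Each recorded string is mapped to a new string whose errors are exactly independent (Theorem~\ref{thm:main}). Every procedure with a guarantee for independent bit flips therefore acquires one for correlated readout. The price is a larger flip probability, which we determine to leading order in general and exactly for symmetric models (Theorem~\ref{thm:opt}). For VQAs with local cost functions, we replace $e^{4\gamma}$ by a constant at every parameter value (Theorem~\ref{thm:vqa}). For one Pauli string this matches the worst-case overhead of twirling to leading order, with no change to the circuit. The guarantees for individual shots and nonlinear objectives go beyond those proved for twirling. All results are analytical.

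Simulating one channel by post-processing another is known as degradation~\cite{blackwell,makur}. Our theorem resembles the domination of dependent fields by product measures~\cite{lss}, but that is a statement about couplings, whereas our map must work without seeing the errors. The proof uses a standard polymer expansion~\cite{gruber}. The idea of visiting sites adaptively while carrying one random term of an expansion comes from the work of Bakshi, Liu, Moitra and Tang on Gibbs states~\cite{blmt}. The threshold proof follows the pattern of Shearer's bound and of zero-freeness arguments for partition functions~\cite{shearer,scottsokal,barvinok}.

Section~\ref{sec:background} fixes the model. Section~\ref{sec:decor} constructs the post-processing map, and Sec.~\ref{sec:vqa} applies it to VQAs. Section~\ref{sec:char} determines how much noise must be added, and Sec.~\ref{sec:conclusion} discusses limitations.

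\section{Background}\label{sec:background}

\subsection{Variational Objective Functions}

The usual VQA objective is $f(\theta)=\bra{\psi(\theta)}H\ket{\psi(\theta)}$. The Pauli terms of $H$ are split into groups, each measured in one product basis. An ideal measurement returns $x\in\{0,1\}^n$, and the group contributes the mean of
\begin{equation}\label{eq:F}
F(x)=\sum_{|U|\le d}F_U\,\chi_U(x),\qquad \chi_U(x)=(-1)^{\sum_{i\in U}x_i}.
\end{equation}
Here $U\subseteq[n]=\{1,\dots,n\}$ and $d$ is the largest Pauli weight. Our bounds hold for each fixed $x$, and hence for every ansatz and every $\theta$.

A common nonlinear objective is the conditional value at risk~\cite{barkoutsos}. For a random variable $Y$ it is the mean of the lowest $\alpha$-fraction of values,
\begin{equation}\label{eq:cvar}
\CVaR_\alpha(Y)=\min\{\E[\xi Y]:\ 0\le\xi\le1/\alpha,\ \E\xi=1\},
\end{equation}
where $\xi$ ranges over random variables. The minimum is attained by a function of $Y$.

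\subsection{Many-Body Markov Readout Models}

The device reports $y$ with probability $\bra yA\ket x$, where
\begin{equation}\label{eq:G}
A=e^G,\qquad G=\sum_{1\le|S|\le k}r_S(P_S-I).
\end{equation}
Each $P_S$ is a column-stochastic matrix acting on the bits in $S\subseteq[n]$, and $r_S\ge0$. Every Markov generator on $S$ has the form $r_S(P_S-I)$, with $r_S$ its largest exit rate. The model of Refs.~\cite{bravyi,barronwood} has $k=2$. There $r_{\{i\}}$ is the larger of the two rates $0\leftrightarrow1$, and $r_{\{i,j\}}$ is the largest of the four rates $00\leftrightarrow11$ and $01\leftrightarrow10$. The total rate is $\gamma=\max_x(-\bra xG\ket x)\ge\sum_i r_{\{i\}}$. As in those works, $G$ is supplied by a prior calibration.

We say that a device has \emph{profile} $(g_1,\dots,g_k)$ if
\[
\sum_{S\ni i,\ |S|=j}r_S\le g_j\qquad\text{for every qubit $i$ and every $j$}.
\]
This restricts neither the distance between correlated qubits nor the number of partners of a qubit. We take $k\ge2$ and $g_k>0$, and define
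\begin{equation}\label{eq:qstar}
g=\sum_{j=1}^kg_j,\qquad h(t)=\sum_{j=1}^kg_jt^{j-1},\qquad q_*=\min_{t>0}\Big[\frac1t+h(t)\Big].
\end{equation}
For $k=2$ this gives $q_*=g_1+2\sqrt{g_2}$. Finally, $T_q=(1-q)I+qX$ is the channel that flips one bit with probability $q$.

Running times count real arithmetic and draws from fixed distributions at unit cost. They exclude a one-time tabulation of the rates and of the matrices $P_S$.

\section{Decorrelating Readout Errors}\label{sec:decor}

The inverse $A^{-1}$ generally has negative entries, which cause the overhead of Ref.~\cite{bravyi}. Our main result is that a fixed amount of independent noise per qubit removes all of them.

\begin{theorem}\label{thm:main}
Let $A$ be given by Eq.~\eqref{eq:G}, and let $q_*\le q<1/2$. Then $B=T_q^{\otimes n}A^{-1}$ is a stochastic matrix. Given $y$, one can draw $z$ exactly from $B\ket y$ in expected time $O(k^2n)$. Since $BA=T_q^{\otimes n}$, for every ideal outcome $x$ the bits of $z$ differ from those of $x$ independently, each with probability $q$.
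\end{theorem}

We assume $q_*<1/2$ in this section and the next. Let $u$ be the minimizer in Eq.~\eqref{eq:qstar} and put $h_*=h(u)$. Define $\kappa$ and $\beta\in(0,1)$ by
\begin{equation}\label{eq:const}
\frac1\kappa=\frac{e^{2h_*}}u+\frac{e^{2h_*}-1}2,\qquad
\beta=\frac{\kappa e^{2h_*}}u,\qquad
1-\beta=\frac{\kappa(e^{2h_*}-1)}2 .
\end{equation}
We will use three inequalities:
\begin{equation}\label{eq:ineq}
1+\frac2\kappa\le e^{2q_*},\qquad 1<\frac{1-q}q\le\kappa,\qquad ue^{-2h_*}\ge2 .
\end{equation}
The first follows from $1+2/\kappa=e^{2h_*}(1+2/u)$. The second follows from the first and $e^{2q}\le(1+q)/(1-q)$. For the third, $h_*<1/2-1/u$ gives $e^{2h_*}/u\le e^{1-2/u}/u\le1/2$.

\subsection{Expanding the Inverse}

A \emph{cluster} is a nonempty sequence $\omega=(S_1,\dots,S_m)$ of sets with positive rates whose intersection graph is connected. Repetitions are allowed. Its support is $C_\omega=\bigcup_jS_j$. Connectedness implies
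\[
\ell_\omega:=\sum_j(|S_j|-1)\ge|C_\omega|-1 .
\]
Define
\begin{equation}
w_\omega=\frac{2^{m-1}}{m!}\prod_{j=1}^mr_{S_j},\qquad
K_\omega=2^{1-m}(I-P_{S_m})\cdots(I-P_{S_1})=Q^+_\omega-Q^-_\omega .
\end{equation}
Here $Q_\omega^+$ is the average of the ordered products of the $P_{S_j}$ over the $2^{m-1}$ subsequences of even length, and $Q^-_\omega$ is the average over those of odd length. Both are stochastic matrices on $C_\omega$. Either can be sampled by choosing a random subsequence of the right parity and applying its transitions.

A \emph{family} $\Gamma$ is a set of clusters, possibly empty, with pairwise disjoint supports.

\begin{lemma}\label{lem:exp}
$A^{-1}=\sum_\Gamma\prod_{\omega\in\Gamma}w_\omega K_\omega$, and the sum converges absolutely.
\end{lemma}

\begin{proof}
Expand $e^{-G}=\sum_M\frac1{M!}\big(\sum_Sr_S(I-P_S)\big)^M$ into words $(S_1,\dots,S_M)$. This series converges absolutely. The connected components of a word form a family, and operators from different components commute. A family whose clusters have lengths $m_1,m_2,\dots$ arises from exactly $M!/\prod_im_i!$ words, one for each interleaving.
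\end{proof}

\subsection{Sampling Clusters}

The following procedure proposes a cluster that contains a qubit $v$ and lies in a set $\Lambda\ni v$. It has a parameter $t\ge1$.

\medskip\noindent\textbf{Grow$(v,\Lambda,t)$.} Start a queue with $v$. Process each queued qubit $i$ once, as follows.
\begin{enumerate}
\item Draw $N$ from the Poisson distribution of mean $2h(t)$. If $i=v$, condition on $N\ge1$.
\item Draw $N$ independent labels. A label is the set $S\ni i$ with probability $r_St^{|S|-1}/h(t)$, and is blank with the remaining probability.
\item Stop and fail if some label is blank, is not contained in $\Lambda$, or contains a qubit processed before $i$. Otherwise record the labels and queue their qubits that have not yet been queued.
\end{enumerate}
When the queue is empty, return the recorded labels in uniformly random order.

\begin{lemma}\label{lem:grow}
Grow$(v,\Lambda,t)$ returns only clusters with $v\in C_\omega\subseteq\Lambda$. It returns each of them with probability
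\begin{equation}\label{eq:pi}
\pi_\omega(t)=\frac{2w_\omega\,t^{\ell_\omega}\,e^{-2h(t)|C_\omega|}}{1-e^{-2h(t)}} .
\end{equation}
For $t=u$ its expected running time is $O(k^2)$.
\end{lemma}

\begin{proof}
The first claim holds by construction. For the second, ignore at first the conditioning at $v$. The numbers of copies of the labels drawn at a qubit are then independent Poisson variables. The label $S$ has mean $\mu_S=2r_St^{|S|-1}$, and the means, including that of the blank, sum to $2h(t)$.

Let $S$ occur $m_S$ times in $\omega$. This multiset is recorded exactly when each processed qubit draws the members that contain it and no earlier processed qubit, and draws nothing else. By connectedness, the processed qubits are then those of $C_\omega$. In whatever order they are processed, the probability is $e^{-2h(t)|C_\omega|}\prod_S\mu_S^{m_S}/m_S!$. The final ordering equals $\omega$ with probability $\prod_Sm_S!/m!$. Conditioning at $v$ divides by $1-e^{-2h(t)}$, which gives Eq.~\eqref{eq:pi}.

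At the minimizer, $1/u=uh'(u)\le(k-1)h_*$. Hence $2/u\le2q_*(k-1)/k<1-1/k$. A qubit other than $v$ queues on average at most $\sum_{S\ni i}\mu_S(|S|-1)\le2uh'(u)<1-1/k$ new qubits, and takes expected time $O(1)$. The qubit $v$ draws on average $2h_*/(1-e^{-2h_*})<2$ labels. The expected number of processed qubits is therefore at most $1+2(k-1)k$.
\end{proof}

The probabilities in Eq.~\eqref{eq:pi} sum to at most one. Taking $\Lambda=[n]$ and using $\ell_\omega\ge|C_\omega|-1$ gives a bound needed in Sec.~\ref{sec:vqa}:
\begin{equation}\label{eq:tree}
\sum_{\omega:\,v\in C_\omega}2w_\omega\big(te^{-2h(t)}\big)^{|C_\omega|-1}\le e^{2h(t)}-1\qquad(t\ge1).
\end{equation}

We next build a random family $\cF$ in one pass over the qubits.

\medskip\noindent\textbf{Sweep.} Start with $\Lambda=[n]$, $\cF=\emptyset$ and no active cluster. Repeat this round until $\Lambda$ is empty.
\begin{enumerate}
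\item Choose $v\in\Lambda$. If a cluster is active, choose $v$ in its support.
\item With probability $1-\beta$, discard the active cluster, if any, and run Grow$(v,\Lambda,u)$. Its output, if any, becomes active.
\item Delete $v$ from $\Lambda$. If a cluster is active and has no qubit left in $\Lambda$, add it to $\cF$ and deactivate it.
\end{enumerate}

Set
\begin{equation}\label{eq:c}
c_\omega=\kappa^{-|C_\omega|}\,u^{|C_\omega|-1-\ell_\omega}\le\kappa^{-|C_\omega|}.
\end{equation}

\begin{lemma}\label{lem:sweep}
The output $\cF$ is a family, and $\Pr[\Gamma\subseteq\cF]=\prod_{\omega\in\Gamma}w_\omega/c_\omega$ for every family $\Gamma$.
\end{lemma}

\begin{proof}
A cluster enters $\cF$ only after its support has left $\Lambda$, and later clusters lie in $\Lambda$. The supports are therefore disjoint.

Fix a nonempty $\Gamma$. Consider the first round in which $v$ lies in the support of some $\omega\in\Gamma$. At that moment $C_\omega\subseteq\Lambda$. The cluster $\omega$ was not proposed earlier, because a proposal contains the qubit of its round. It cannot be proposed later, because $v$ leaves $\Lambda$. Thus $\omega\in\cF$ exactly when it is proposed now and survives the next $|C_\omega|-1$ rounds. Whatever happened before, this has probability
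\[
(1-\beta)\,\pi_\omega(u)\,\beta^{|C_\omega|-1}
=w_\omega\,\kappa^{|C_\omega|}\,u^{\ell_\omega+1-|C_\omega|}=w_\omega/c_\omega ,
\]
by Eqs.~\eqref{eq:const} and \eqref{eq:pi}. On this event those rounds delete only qubits of $C_\omega$. The supports of the other members of $\Gamma$ are untouched, so the argument applies to each of them in turn.
\end{proof}

A random family with such factorized inclusion probabilities is an instance of Shearer's measure~\cite{shearer,scottsokal}. Expanding the product below and applying Lemmas~\ref{lem:exp} and \ref{lem:sweep}, we obtain
\begin{equation}\label{eq:mix}
\E\prod_{\omega\in\cF}(I+c_\omega K_\omega)
=\sum_\Gamma\Pr[\Gamma\subseteq\cF]\prod_{\omega\in\Gamma}c_\omega K_\omega=A^{-1}.
\end{equation}

\subsection{Processing a Shot}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Sweep, and let $W$ be the set of qubits in no cluster of $\cF$. For each $\omega\in\cF$, let $y_\omega$ be the restriction of $y$ to $C_\omega$. Draw $y^\pm_\omega$ from $Q_\omega^\pm\ket{y_\omega}$, all independently. Define the signed vector
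\begin{equation}\label{eq:nu}
\nu=\ket{y_W}\otimes\bigotimes_{\omega\in\cF}\Big(\ket{y_\omega}+c_\omega\ket{y_\omega^+}-c_\omega\ket{y_\omega^-}\Big).
\end{equation}
Equation~\eqref{eq:mix} gives $\E[\nu\mid y]=A^{-1}\ket y$.

We show that $T_q^{\otimes n}\nu$ is always a probability distribution by sampling it. Flip each bit of $y_W$ independently with probability $q$. For a cluster $\omega$, write $p(a|b)=\bra aT_q^{\otimes|C_\omega|}\ket b$ and draw $a$ from $p(\cdot|y_\omega)$. With probability
\begin{equation}\label{eq:replace}
c_\omega\,\frac{p(a|y_\omega^-)}{p(a|y_\omega)}\le c_\omega\Big(\frac{1-q}q\Big)^{|C_\omega|}\le1,
\end{equation}
replace $a$ by a fresh draw from $p(\cdot|y^+_\omega)$. The last inequality uses Eqs.~\eqref{eq:ineq} and \eqref{eq:c}. The total probability of replacement is $c_\omega$, so the result has distribution
\[
p(\cdot|y_\omega)-c_\omega\,p(\cdot|y^-_\omega)+c_\omega\,p(\cdot|y_\omega^+).
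\]
Doing this independently for each cluster produces a string $z$ with distribution $T_q^{\otimes n}\nu$. Averaged over $\nu$, its distribution is $T_q^{\otimes n}A^{-1}\ket y$. Hence $B$ is stochastic.

Sweep calls Grow at most $n$ times. The remaining work is linear in $n$ and in the total size of the recorded labels, so the expected time is $O(k^2n)$.
\end{proof}

The binary alphabet entered only through the ratio bound in Eq.~\eqref{eq:replace}. The proof therefore also covers sparse Pauli-Lindblad gate noise~\cite{spl}. Take the alphabet $\{I,X,Y,Z\}$, let $r_S$ be the total rate of Pauli generators with support $S$, and let $P_S$ multiply by one of them, chosen in proportion to its rate. Replace $T_q$ by the channel that applies each of $X,Y,Z$ with probability $q$, where $q_*\le q\le1/4$. Its entries have ratio at most $(1-3q)/q\le\kappa$. All matrices are now convolutions on the Pauli group modulo phases. Running the sampler on the identity string and applying the resulting Pauli operator thus turns the noise into independent depolarizing noise.

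\section{Mitigating Objective Functions on Large Devices}\label{sec:vqa}

\subsection{Energy Mitigation}

To estimate an energy, it is better to average over the last stage of the sampler than to carry it out. For $F$ as in Eq.~\eqref{eq:F}, define the single-shot estimate
\[
\widehat F=\sum_zF(z)\,\nu(z)=\sum_UF_U\,\widehat\chi_U .
\]
By Eq.~\eqref{eq:nu}, $\widehat\chi_U$ is a sign times a product over the clusters that meet $U$. Given $\nu$, it is computed in time $O(|U|)$. Put
\[
\rho=1-2q_*,\qquad \sigma^2=\rho^{-2d}\sum_{i=1}^n\Big(\sum_{U\ni i}|F_U|\Big)^2 .
\]

\begin{theorem}\label{thm:vqa}
For every ideal outcome $x$ we have $\E[\widehat F\mid x]=F(x)$, and the following bounds hold.
\begin{enumerate}
\item[(a)] $\E[\widehat\chi_U^{\,2}\mid x]\le\exp\big(4e^{2kq_*}g\,|U|\big)$ for every $U$.
\item[(b)] $|\widehat F|\le\cosh\big(d\operatorname{arccosh}(1/\rho)\big)\max_z|F(z)|$.
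\item[(c)] $\operatorname{Var}(\widehat F\mid x)\le(1-\rho^2)\sigma^2$, and $\E[e^{s(\widehat F-F(x))}\mid x]\le e^{s^2\sigma^2/2}$ for all real $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Unbiasedness follows from $\E[\nu\mid x]=A^{-1}A\ket x=\ket x$.

(a) Write $\Gamma\sim U$ if every cluster of $\Gamma$ meets $U$. Assign each such cluster to its smallest qubit in $U$. Distinct clusters receive distinct qubits, so for any numbers $b_\omega\ge0$,
\begin{equation}\label{eq:root}
\sum_{\Gamma\sim U}\prod_{\omega\in\Gamma}b_\omega\le\prod_{i\in U}\Big(1+\sum_{\omega:\,i\in C_\omega}b_\omega\Big).
\end{equation}
A cluster disjoint from $U$ contributes a factor $1$ to $\widehat\chi_U$. Any other cluster contributes at most $1+2c_\omega$ in absolute value. Since $c_\omega\le1/\kappa$, Eq.~\eqref{eq:ineq} gives $(1+2c_\omega)^2\le1+4e^{2q_*}c_\omega$. The family $\cF$ is independent of $x$ and $y$, so Lemma~\ref{lem:sweep} and Eq.~\eqref{eq:root} imply
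\[
\E[\widehat\chi_U^{\,2}\mid x]\le\prod_{i\in U}\Big(1+4e^{2q_*}\sum_{\omega:\,i\in C_\omega}w_\omega\Big).
\]
Apply Eq.~\eqref{eq:tree} with $t=e^{2h_*}$. As $t\le u$, we have $h(t)\le h_*$ and $te^{-2h(t)}\ge1$. Each factor above is therefore at most
\[
1+2e^{2q_*}\big(e^{2h(t)}-1\big)\le\exp\big(4e^{2q_*}h(t)\big),
\]
by Bernoulli's inequality. Finally, $h(t)\le gt^{k-1}\le ge^{2(k-1)q_*}$.

(b) Let $z$ be the output of Theorem~\ref{thm:main} with $q=q_*$, and put $\widetilde F=\sum_UF_U\rho^{-|U|}\chi_U$. The matrix $T_q^{\otimes n}$ is symmetric and multiplies $\chi_U$ by $\rho^{|U|}$. Hence
\begin{equation}\label{eq:RB}
\widehat F=\E[\widetilde F(z)\mid x,\nu],
\end{equation}
and it suffices to bound $\widetilde F$. We use a standard argument (see, e.g., Ref.~\cite{eskenazis}). For fixed $z$, the polynomial $\tau\mapsto\sum_UF_U\tau^{|U|}\chi_U(z)$ has degree at most $d$. For $\tau\in[-1,1]$ it is an average of values of $F$. The extremal property of Chebyshev polynomials gives the stated bound at $\tau=1/\rho$.

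(c) Given $x$, the bits of $z$ are independent by Theorem~\ref{thm:main}. Changing $z_i$ changes $\widetilde F$ by at most $b_i=2\rho^{-d}\sum_{U\ni i}|F_U|$, and $\sum_ib_i^2=4\sigma^2$. The Efron-Stein inequality bounds the variance of $\widetilde F(z)$ by $q(1-q)\sum_ib_i^2=(1-\rho^2)\sigma^2$. The bounded differences inequality bounds its centered moment generating function by $\exp(s^2\sum_ib_i^2/8)$~\cite{blm}. Both bounds pass to $\widehat F$ by Eq.~\eqref{eq:RB} and Jensen's inequality.
\end{proof}

Part (a) replaces the device-wide rate $\gamma$ by $e^{2kq_*}g|U|$. As an illustration, take $n=100$, all single-qubit rates equal to $0.03$, and $g_2=0.0025$. Then $q_*=0.13$. The bound for a string of weight four is below $2.4$, while $e^{4\gamma}\ge e^{12}$. The Fermi-Hubbard chain studied in Ref.~\cite{barronwood} has $O(n)$ Pauli terms of weight $O(\log n)$ under the Bravyi-Kitaev mapping~\cite{bk}. Sampling terms in proportion to the size of their coefficients estimates its energy to accuracy $\delta$ with $n^{2+O(g)}/\delta^2$ shots, up to a constant, at any $\theta$.

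The leading exponent $4g|U|$ is optimal among unbiased estimators computed from $y$. To see this, give each qubit of $U$ one set of each size $j$, with rate $g_j$ and with new qubits as its other members. Let $P_S$ flip every bit of $S$. Then $A$ is symmetric and multiplies $\chi_U$ by $e^{-2g|U|}$. Since $A$ is invertible, an estimator that is unbiased for every $x$ has conditional mean $e^{2g|U|}\chi_U(y)$ given $y$. Its second moment is thus at least $e^{4g|U|}$.

Part (b) shows that a cost function of fixed degree with $|F|\le1$ needs $O(1/\delta^2)$ shots, however many terms it has. For quadratic costs the factor in (b) is $2/\rho^2-1$.

\subsection{Nonlinear Objectives and Output Distributions}

Part (c) concerns a single run. For a QAOA cost with bounded coefficients on a graph of bounded degree, $\sigma=O(\sqrt n)$. One noisy shot thus determines the energy of the unobserved string $x$ to within $O(\sqrt n)$ with high probability, whereas the raw value $F(y)$ can be biased by order $n$. This controls the tail of the energy distribution.

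\begin{corollary}\label{cor:cvar}
For every state and every $\alpha\in(0,1]$,
\[
0\le\CVaR_\alpha\big(F(x)\big)-\CVaR_\alpha\big(\widehat F\big)\le\sigma\sqrt{2\ln(1/\alpha)} .
\]
\end{corollary}

\begin{proof}
An optimal $\xi$ for $F(x)$ in Eq.~\eqref{eq:cvar} is a function of $x$. It satisfies $\E[\xi\widehat F]=\E[\xi F(x)]$, which proves the left inequality. For any feasible $\xi$ and $s>0$, the Gibbs variational inequality and Theorem~\ref{thm:vqa}(c) give
\[
s\,\E[\xi(F(x)-\widehat F)]\le\E[\xi\ln\xi]+\ln\E\,e^{s(F(x)-\widehat F)}\le\ln(1/\alpha)+s^2\sigma^2/2 .
\]
Optimize over $s$ and take $\xi$ optimal for $\widehat F$.
\end{proof}

For the QAOA costs above and fixed $\alpha$, the error per qubit vanishes as $n$ grows. By comparison, Ref.~\cite{cvarbounds} bounds noise-free means by the conditional value at risk of raw samples. That result includes gate noise, but takes $\alpha$ on the scale of the probability of an error-free run, which decays exponentially with $n$.

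Theorem~\ref{thm:main} also transfers algorithms that need bitstrings. For example, De, Saks and Tang~\cite{dst} proved the following for each fixed $q<1/2$. A distribution on $\{0,1\}^n$ supported on at most $M$ unknown strings can be learned to pointwise error $\delta$, in time $\operatorname{poly}(M,n,1/\delta)$, from samples passed through $T_q^{\otimes n}$. Applying their algorithm to the strings $z$ gives the same guarantee under CTMP noise with any fixed profile satisfying $q_*<1/2$. No shot needs to be free of errors.

\subsection{Imperfect Calibration}

Suppose we process shots using $G$, while the device follows a Markov generator $G'=G+\sum_S\Delta_S$. Each $\Delta_S$ acts on $S$ and has zero column sums, and the sets $S$ may have any size. Let $\|\cdot\|$ denote the largest absolute column sum, and put $\epsilon=\max_i\sum_{S\ni i}\|\Delta_S\|$.

\begin{proposition}\label{prop:cal}
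For every $x$, the distribution of $z$ is within total variation distance $n\epsilon/2$ of $T_q^{\otimes n}\ket x$. The bias of $\widehat\chi_U$ is at most $\epsilon|U|e^{2q_*|U|}$.
\end{proposition}

\begin{proof}
Stochastic matrices have norm one. Duhamel's formula thus gives $\|B(e^{G'}-e^G)\|\le\|G'-G\|\le n\epsilon$, which is the first claim.

For the second, let $U\ne\emptyset$, regard $\chi_U$ as a row vector, and use
\[
e^{-G}e^{G'}-I=\int_0^1e^{-\tau G}(G'-G)e^{\tau G'}\,d\tau .
\]
Expand $\chi_Ue^{-\tau G}$ by Lemma~\ref{lem:exp}; scaling the rates by $\tau$ only decreases the weights. Each $K_\omega$ has zero column sums, so only families $\Gamma\sim U$ contribute. The term of $\Gamma$ is a function bounded by $\prod_\omega2w_\omega$ that depends only on the bits in $V=U\cup\bigcup_\omega C_\omega$. It is annihilated by every $\Delta_S$ disjoint from $V$, so $G'-G$ multiplies its bound by at most $\epsilon|V|$. Also
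\[
|V|\le|U|+\sum_{\omega\in\Gamma}(|C_\omega|-1)\le|U|\prod_{\omega\in\Gamma}2^{|C_\omega|-1}.
\]
Now apply Eq.~\eqref{eq:root}, and Eq.~\eqref{eq:tree} with $t=u$, recalling that $ue^{-2h_*}\ge2$. The sum over $\Gamma$ is at most $\epsilon|U|e^{2h_*|U|}$. The stochastic factor $e^{\tau G'}$ does not increase this bound, and $h_*\le q_*$.
\end{proof}

\section{Characterizing the Cost of Independence}\label{sec:char}

\subsection{The Threshold for Symmetric Errors}

We now show that the square root in $g_1+2\sqrt{g_2}$ and its coefficient are both necessary. Call a device \emph{symmetric} if every $P_S$ equals $X_S=\prod_{i\in S}X_i$. For any profile, with no assumption on $q_*$, define
\begin{equation}\label{eq:qc}
\rho_c=\max_{R>1}\frac{R-1}{R+1}\,e^{-2h(R)},\qquad q_c=\frac{1-\rho_c}2 .
\end{equation}

\begin{theorem}\label{thm:opt}
Fix a profile.
\begin{enumerate}
\item[(a)] If $q_c\le q\le1/2$, then $T_q^{\otimes n}A^{-1}$ is stochastic for every symmetric device with this profile.
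\item[(b)] If $0\le q<q_c$ and $\delta>0$, some symmetric device with this profile has the following property. For every stochastic $B$ there is an $x$ such that $BA\ket x$ and $T_q^{\otimes n}\ket x$ have total variation distance at least $1-\delta$.
\end{enumerate}
\end{theorem}

Since $(R-1)/(R+1)\le e^{-2/R}$, we have $\rho_c\le e^{-2q_*}$ and hence $q_c\ge q_*-q_*^2$. Let $q_{\rm opt}$ be the least flip probability attainable on all devices with a given profile, symmetric or not. For $q_*<1/2$, Theorems~\ref{thm:main} and \ref{thm:opt} give
\begin{equation}
q_*-q_*^2\le q_{\rm opt}\le q_* .
\end{equation}
Allowing other product channels as the target does not help, because a one-bit channel with both error probabilities at most $q$ can be post-processed into $T_q$.

\begin{proof}[Proof of (a)]
Write $\rho=1-2q$. For real parameters $\lambda_i$ and $J_S$, let
\[
Z=\sum_{s\in\{\pm1\}^n}\ \prod_{i:\,s_i=-1}\lambda_i\ \exp\Big(\sum_SJ_Ss_S\Big),\qquad s_S=\prod_{i\in S}s_i .
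\]
The matrices $T_q^{\otimes n}$ and $A$ are diagonal in the joint eigenbasis of the $X_i$. Expanding in this basis shows that $\bra zT_q^{\otimes n}A^{-1}\ket y$ is a positive multiple of $Z$ with $\lambda_i=(-1)^{y_i+z_i}\rho$ and $J_S=-r_S$. The columns sum to one, so it suffices to show $Z>0$.

Let $R$ attain the maximum in Eq.~\eqref{eq:qc}. Call the parameters \emph{admissible} if $|\lambda_i|\le\rho_c$ and $\sum_{S\ni i}|J_S|R^{|S|-1}\le h(R)$ for all $i$. We prove by induction on $n$ that admissible parameters give $Z>0$, and that reversing the sign of one $\lambda_v$ multiplies $Z$ by at most $R$. The case $n=0$ is trivial.

Fix $v$. For $\tau\in[-1,1]$, let $Z_\tau$ be the sum over the other $n-1$ signs, with $s_v$ replaced by $\tau$ and $\lambda_v$ omitted. Up to a positive factor, this is a sum of the same form with couplings $J_S+\tau J_{S\cup\{v\}}$. These are admissible because $R>1$, so $Z_\tau>0$. Inserting $s_{S\setminus\{v\}}$ into the sum is the same as reversing $\lambda_i$ for $i\in S\setminus\{v\}$. By induction,
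\[
\Big|\frac d{d\tau}\ln Z_\tau\Big|\le\sum_{S\ni v}|J_S|R^{|S|-1}\le h(R).
\]
Hence $Z=Z_1+\lambda_vZ_{-1}=Z_1(1+a)$ with $|a|\le\rho_ce^{2h(R)}=(R-1)/(R+1)$. Thus $Z>0$, and reversing $\lambda_v$ multiplies $Z$ by $(1-a)/(1+a)\le R$.
\end{proof}

\begin{proof}[Proof of (b)]
We first find a device on which exact conversion fails. Suppose that $T_q^{\otimes n}A^{-1}$ is stochastic for every symmetric device with the profile. Increase $q$ slightly, keeping $q<q_c$. This multiplies each such matrix by a stochastic matrix with positive entries, so all entries become strictly positive. Put $\rho=1-2q>\rho_c$, and choose an integer $D$ such that $\eta=D/(D+1)$ satisfies $\rho>\rho_c^\eta$.

Define rooted devices recursively. Device $0$ is one noiseless qubit. Device $l+1$ has a new root $v$ with $r_{\{v\}}=g_1$. For each $j\ge2$, the root belongs to $D$ sets of rate $g_j/(D+1)$. Each of these consists of $v$ and the roots of $j-1$ new copies of device $l$. A qubit lies in at most $D+1$ sets of each size, so all these devices have the profile.

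Let $b_l=T_q^{\otimes n}A^{-1}\ket{0\cdots0}$ for device $l$. Let $R_l$ be the ratio of two of its entries: the one with root bit $0$ and all other bits $1$, divided by the one with all bits $1$. Put $a_l=(R_l-1)/(R_l+1)$. Then $a_0=\rho\in(0,1)$. Assume inductively that $a_l\in(0,1)$, so that $R_l>1$.

All the operators commute. With $\ket\pm=\ket0\pm\ket1$, the vector $b_{l+1}$ is therefore a positive multiple of
\[
\prod_{S\ni v}\big(I-X_S\tanh r_S\big)\Big[(\ket++\rho\ket-)\otimes b_l\otimes\cdots\otimes b_l\Big].
\]
Its entry with root bit $\zeta$ and all other bits $1$ is a fixed positive multiple of $Y_-+(-1)^\zeta\rho Y_+$, where
\[
Y_\pm=\prod_{S\ni v}\big(1\pm R_l^{|S|-1}\tanh r_S\big).
\]
Every factor of $Y_-$ is positive. To see this, apply the same formula to the device whose root keeps only that one set, and add its two positive entries. Positivity at $\zeta=1$ now gives $a_{l+1}=\rho Y_+/Y_-\in(0,1)$.

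For $M\ge1$ with $M\tanh r<1$, convexity gives $\operatorname{artanh}(M\tanh r)\ge Mr$. Also $a_le^{-2h(R_l)}\le\rho_c$ by Eq.~\eqref{eq:qc}. Therefore
\[
a_{l+1}\ge\rho\,e^{2\eta h(R_l)}\ge\rho\,(a_l/\rho_c)^\eta\ge\rho\,\rho_c^{-\eta}\,a_l .
\]
The sequence grows geometrically, contradicting $a_l<1$. For the original $q$, some device $A$ thus has $BA\ne T_q^{\otimes n}$ for every stochastic $B$.

We amplify this failure. The set of matrices $BA$ is compact and convex, so a linear functional separates it from $T_q^{\otimes n}$. That is, for uniform $x$ there is a function $\phi(x,z)$ whose mean $m_1$ under $T_q^{\otimes n}$ exceeds its largest mean under any $BA$, which is
\[
m_0=\E_y\max_z\E[\phi(x,z)\mid y].
\]
Take $N$ disjoint copies of the device, a uniform input, and any joint post-processing. Given all recorded and processed strings, the inputs $x^{(1)},\dots,x^{(N)}$ are independent, and the law of $x^{(j)}$ depends only on $y^{(j)}$. By Chebyshev's inequality, $N^{-1}\sum_j\phi(x^{(j)},z^{(j)})$ concentrates around its conditional mean. That mean is at most $N^{-1}\sum_j\max_z\E[\phi(x^{(j)},z)\mid y^{(j)}]$, which concentrates around $m_0$. Both estimates are uniform in the post-processing. Under the target channel, the same average concentrates around $m_1>m_0$. The two joint distributions of $(x,z)$ therefore have distance tending to one. This distance is the average over $x$ of the distances in the statement.
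\end{proof}

\subsection{Strong Asymmetric Errors}

Symmetric errors of any fixed strength can be decorrelated, since $q_c<1/2$. This is false for asymmetric errors, so Theorem~\ref{thm:main} needs some smallness assumption.

Let $n$ be even, and let every pair decay as $11\to00$ at rate $r=1/(n-1)$, so that $g_2=1$. Let $m(x)$ be half the Hamming weight, and write $(m)_j=m(m-1)\cdots(m-j+1)$. On strings of even weight, $m$ drops by one at rate $rm(2m-1)$. Viewing functions as row vectors, we get
\[
(m)_j\,(-G)=rj\big[2(m)_{j+1}+(2j-1)(m)_j\big].
\]
All terms are nonnegative, so $mA^{-1}\ge\sum_{l\ge0}(2r)^l(m)_{l+1}$ on these strings. At the all-ones string, each term divided by $n/2$ tends to one as $n\to\infty$. Hence $mA^{-1}/n$ is unbounded there. If $B=T_q^{\otimes n}A^{-1}$ is stochastic, however, then $(1-2q)\,mA^{-1}+qn/2=mB\le n/2$. No fixed $q<1/2$ works for all $n$.

\section{Conclusion}\label{sec:conclusion}

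We have shown that weak CTMP readout errors of any range can be made exactly independent by linear-time classical post-processing, with a flip probability that is optimal to leading order. For local VQA objectives this removes the exponential overhead that limited the method studied by Barron and Wood. It also covers the many-body generators that they proposed, and extends mitigation from mean energies to individual shots and tail objectives.

The results have limitations. They require a calibrated generator, and we have bounded the effect of calibration errors without giving a new calibration procedure; Refs.~\cite{lewis,song} give recent algorithms for learning local generators. The condition $q_*<1/2$ involves rates summed over all partners of a qubit, so it would eventually fail if every pair kept a fixed rate as devices grow. We have not tested the condition or the method on hardware. It remains open to find the exact threshold for asymmetric errors, and a linear-time sampler that reaches $q_c$ for symmetric ones.

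\end{document}
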